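\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{OldTheorem}{Theorem}
\renewcommand{\theOldTheorem}{\Alph{OldTheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\def\ZZ{\mathbb Z}
\def\ZI{\mathbb I}
\def\ZN{\mathbb N}
\def\ZQ{\mathbb Q}
\def\ZR{\mathbb R}
\def\ZT{\mathbb T}
\def\zR{\mathcal R}

\begin{document}
\title{On Riemann sums along a set of infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G.~A.~Karagulyan proved that the Riemann sums $R_nf$ of a function
$f\in L\log L/\log\log L$ converge almost everywhere when $n$ runs
over the products of the first primes with one factor omitted. We give
a short proof of this theorem and of its maximal inequality, with an
explicit constant. An elementary inequality for the function
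$\sum_i(x-i!)_+$ reduces the problem to Jessen's estimate for chains,
so that neither a transfer to rectangles nor a covering lemma is
needed. We also give a direct proof that the class is optimal.
\end{abstract}
\maketitle

\section{Introduction}

The Riemann sums of a function $f$ on the circle $\ZT=\ZR/\ZZ$ are
\[
R_nf(x)=\frac1n\sum_{i=0}^{n-1}f\Big(x+\frac in\Big),\qquad x\in\ZT .
\]
For continuous $f$ they tend to $\int_\ZT f$ uniformly. For Lebesgue
integrable $f$, almost everywhere convergence along a set of indices
depends on the divisibility relations within that set. A \emph{chain}
is an increasing sequence of positive integers in which every term
divides the next one. The basic positive result is due to B.~Jessen
\cite{Jess}.

\begin{OldTheorem}[Jessen]
If $S$ is a chain and $f\in L^1(\ZT)$, then $R_nf\to\int_\ZT f$ a.e.
along $S$, and
\begin{equation}\label{Jes}
\Big|\Big\{x\in\ZT:\ \sup_{n\in S}R_n|f|(x)>\lambda\Big\}\Big|
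\le\frac1\lambda\int_\ZT|f|,\qquad\lambda>0 .
\end{equation}
\end{OldTheorem}

In the opposite direction, W.~Rudin \cite{Rud} showed that along many
sets, the primes among them, convergence fails even for bounded
functions. L.~Dubins and J.~Pitman \cite{DubPit} measured the distance
between these two situations by the \emph{dimension} of a set
$D\subset\ZN$. This is the least $d$ for which there are $d$ chains
such that every member of $D$ is the least common multiple of $d$
numbers, one from each chain.

\begin{OldTheorem}[Dubins, Pitman]\label{TDub}
Along an infinite set of dimension $d$, the Riemann sums of every
$f\in L\log^{d-1}L(\ZT)$ converge a.e. to $\int_\ZT f$.
\end{OldTheorem}

Let $p_1<p_2<\dots$ be the primes, and put $P_0=1$,
$P_k=p_1p_2\cdots p_k$. Theorem~\ref{TDub} does not apply to the set
\begin{equation}\label{E}
E=\{P_k/p_j:\ k\ge2,\ 1\le j\le k\},
\end{equation}
whose dimension is infinite \cite{DubPit}. Y.~Bugeaud and M.~Weber
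\cite{BugWeb} obtained convergence along $E$ for those functions in
$L^2$ whose Fourier coefficients satisfy an additional condition.
G.~A.~Karagulyan \cite{Kar} then found the exact Orlicz class. Write
$L^\phi$ for the class of measurable $f$ with
$\int_\ZT\phi(|f|)<\infty$, and let
\begin{equation}\label{Phi}
\Phi(x)=\frac{x\ln(1+x)}{\ln\ln(3+x)},\qquad x\ge0 .
\end{equation}
The purpose of this note is a simple proof of his result
\cite[Theorem~2]{Kar}, which is the following statement with an
unspecified absolute constant in place of $144$.

\begin{theorem}\label{T1}
For every $f\in L^\Phi$,
\begin{equation}\label{conv}
\lim_{n\to\infty,\ n\in E}R_nf(x)=\int_\ZT f\quad\text{a.e.},
\end{equation}
and
\begin{equation}\label{max}
\Big|\Big\{x\in\ZT:\ \sup_{n\in E}|R_nf(x)|>\lambda\Big\}\Big|
\le\int_\ZT\Phi\Big(\frac{144|f|}{\lambda}\Big),\qquad\lambda>0 .
\end{equation}
\end{theorem}

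\begin{corollary}
The relation \eqref{conv} holds for all $f\in L^p(\ZT)$, $p>1$.
\end{corollary}

The only earlier proof known to us is that of \cite{Kar}. It
discretizes the Riemann sums and turns them into averages over
rectangles in $\ZT^\infty$, by means of an isomorphism built from
reversed $p$-adic digits. Its main step is a covering lemma for these
rectangles, which combines a selection procedure with a tail estimate
for independent sets. Young's inequality and Stein's maximal principle
complete the argument.

None of these steps is used here. The set $E$ is contained in a union
of chains $S_j$, one for each omitted prime $p_j$. For a convex
function $F\le8\Phi$ we prove the pointwise bound
\[
R_{P_k/p_j}f\le2+6R_{P_k}F(f)+R_{P_k/p_j}h_j,
\qquad\text{where}\quad h_j\ge0,\quad
\sum_j\int_\ZT h_j\le\int_\ZT F(f),
\]
for bounded $f\ge0$. Since each chain $S_j$ acts on its own function
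$h_j$, the estimates \eqref{Jes} for the separate chains can simply be
added.

The tools are classical. The $h_j$ are Bregman divergences between
consecutive terms of a reversed martingale. The telescoping of their
integrals is the orthogonality of martingale differences when
$F(x)=x^2$ and the chain rule for entropy when $F(x)=x\ln x$. For
$F(x)=|x|^p$, K.~Bogdan and M.~Wi\c{e}cek \cite{BoWi} used this
divergence to prove Burkholder's inequality. Separating a martingale
into a predictably bounded part and summable large jumps goes back to
B.~Davis \cite{Dav}, and convex functions of the form
$\sum_i(x-a_i)_+$ are familiar from de la Vall\'ee Poussin's criterion
for uniform integrability. Our contribution is the pointwise bound
above, with the choice $a_i=i!$ that produces the exact class.

For completeness we also reprove the two divergence theorems of
Karagulyan \cite[Theorems~3 and~1]{Kar}, which show that the classes in
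Theorems~\ref{T1} and~\ref{TDub} cannot be enlarged. The second one
sharpened results of R.~C.~Baker \cite{Bak} and of Bugeaud and Weber
\cite{BugWeb}. Both follow from one counting lemma, and neither is
needed for Theorem~\ref{T1}.

\begin{theorem}\label{T2}
Let $\phi:[0,\infty)\to[0,\infty)$ be increasing, with
$\phi(x)=o(x\ln x/\ln\ln x)$ as $x\to\infty$. Then the Riemann sums of
some $f\in L^\phi$ diverge along $E$ at every point.
\end{theorem}

\begin{theorem}\label{T3}
Let $q_1,\dots,q_d$ be distinct primes and
$D=\{q_1^{k_1}\cdots q_d^{k_d}:\ k_i\in\ZN\}$. Let
$\phi:[0,\infty)\to[0,\infty)$ be increasing, with
$\phi(x)=o(x\ln^{d-1}x)$ as $x\to\infty$. Then the Riemann sums of some
$f\in L^\phi$ diverge along $D$ at every point.
\end{theorem}

\section{Notations and Jessen's inequality}

We write $|A|$ for the Lebesgue measure of $A\subset\ZT$, $\ZI_A$ for
its indicator, $t_+=\max(t,0)$, and $[m,n]$ for the least common
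multiple. For $D\subset\ZN$ put
\[
\zR_Df(x)=\sup_{n\in D}R_n|f|(x).
\]
The operator $R_n$ averages over the subgroup $G_n\subset\ZT$ of order
$n$. It is positive, $R_nf$ is $1/n$-periodic, and
\begin{align}
R_mR_n&=R_{[m,n]},\label{lcm}\\
\int_\ZT g\,R_nf&=\int_\ZT gf
&&\text{if $g$ is bounded and $1/n$-periodic},\label{adj}\\
F(R_nf)&\le R_nF(f)&&\text{if $F$ is convex}.\label{Jen}
\end{align}
Here \eqref{lcm} holds because addition is a homomorphism of
$G_m\times G_n$ onto $G_{[m,n]}$, \eqref{adj} follows from translation
invariance of the integral, and \eqref{Jen} is Jensen's inequality.

From Jessen's theorem we need only \eqref{Jes}, and we recall its
standard proof. Let $S=\{n_k\}$ and $f\ge0$. Fix $K$, and let $A_k$ be
the set of $x$ for which $k$ is the largest index not exceeding $K$
with $R_{n_k}f(x)>\lambda$. These sets are disjoint, and $A_k$ is
$1/n_k$-periodic because $n_k$ divides $n_i$ for $i\ge k$. By
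\eqref{adj},
\[
\lambda|A_k|\le\int_{A_k}R_{n_k}f=\int_{A_k}f .
\]
Summing over $k$ and letting $K\to\infty$ gives \eqref{Jes}.

\section{A convexity lemma}

For $x,y\ge0$ define
\begin{gather*}
F(x)=\sum_{i=1}^\infty(x-i!)_+,\qquad
\nu(x)=\#\{i\ge1:\ i!<x\},\\
H(x,y)=F(y)-F(x)-\nu(x)(y-x).
\end{gather*}
The function $F$ is continuous, nondecreasing and convex, with
$F(0)=0$. Its left derivative is $\nu$, so $H(x,y)$ is the height of
$F(y)$ above a supporting line at $x$. The factorials are chosen so
that the first corner of $F$ beyond $x$ is at most a constant multiple
of $1+F(x)$. This gives the following inequality.

\begin{lemma}\label{L1}
For all $x,y\ge0$ we have $H(x,y)\ge0$ and
\begin{equation}\label{key}
y\le2+6F(x)+H(x,y).
\end{equation}
\end{lemma}

\begin{proof}
Put $r=\nu(x)$. Then $F(x)=\sum_{i=1}^r(x-i!)$, and hence
\[
H(x,y)=F(y)-\sum_{i=1}^r(y-i!)\ge\big(y-(r+1)!\big)_+ .
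\]
It remains to check that $(r+1)!\le2+6F(x)$. This is clear for
$r\le1$. If $r\ge2$, then $x-i!\ge r!-(r-1)!\ge r!/2$ for
$1\le i\le r-1$, so
\[
6F(x)\ge3(r-1)\,r!\ge(r+1)!.\qedhere
\]
\end{proof}

We also need to compare $F$ with the function \eqref{Phi}.

\begin{lemma}\label{L2}
$F(x)\le8\Phi(x)$ for all $x\ge0$.
\end{lemma}

\begin{proof}
Since $F=0$ on $[0,1]$, let $x>1$. Put $r=\nu(x)$ and $L=\ln(3+x)>1$.
From $r^{r/2}\le r!<x$ we get $r\ln r\le2L$. If $r\ge\sqrt L$, this
gives $r\le4L/\ln L$. If $r<\sqrt L$, the same bound follows from
$\ln L\le\sqrt L$. Now use $F(x)\le rx$ and $L\le2\ln(1+x)$.
\end{proof}

\section{Proofs of Theorems}

\begin{proof}[Proof of Theorem~\ref{T1}]
Suppose first that $f$ is bounded and nonnegative. Put
\[
f_j=R_{P_j}f\quad(j\ge0),\qquad h_j=H(f_j,f_{j-1})\ge0\quad(j\ge1).
\]
We have $f_j=R_{P_j}f_{j-1}$, and $\nu(f_j)$ is bounded and
$1/P_j$-periodic. So $\nu(f_j)(f_{j-1}-f_j)$ has integral zero by
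\eqref{adj}. Therefore
$\int_\ZT h_j=\int_\ZT F(f_{j-1})-\int_\ZT F(f_j)$, and summation gives
\begin{equation}\label{tel}
\sum_{j=1}^\infty\int_\ZT h_j\le\int_\ZT F(f).
\end{equation}
By \eqref{key} and \eqref{Jen},
\[
f_{j-1}\le2+6F(f_j)+h_j\le2+6R_{P_j}F(f)+h_j .
\]
Apply $R_n$ to this inequality, where $n=P_k/p_j$ and $k\ge j$. Since
$[n,P_{j-1}]=n$ and $[n,P_j]=P_k$, formula \eqref{lcm} yields
\begin{equation}\label{point}
R_nf\le2+6R_{P_k}F(f)+R_nh_j .
\end{equation}
The sets $S_0=\{P_k:\ k\ge1\}$ and $S_j=\{P_k/p_j:\ k\ge j\}$,
$j\ge1$, are chains, and \eqref{point} shows that
\[
\{\zR_Ef>9\}\subset\{\zR_{S_0}F(f)>1\}\cup
\bigcup_{j=1}^\infty\{\zR_{S_j}h_j>1\}.
\]
From \eqref{Jes} and \eqref{tel} we conclude that
$|\{\zR_Ef>9\}|\le2\int_\ZT F(f)$.

For an arbitrary measurable $f$, apply this to $\min(9|f|/\lambda,T)$
and let $T\to\infty$. We obtain
\begin{equation}\label{maxF}
|\{\zR_Ef>\lambda\}|\le2\int_\ZT F\Big(\frac{9|f|}{\lambda}\Big),
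\qquad\lambda>0 .
\end{equation}
Convexity of $F$, the equality $F(0)=0$ and Lemma~\ref{L2} give
$2F(t)\le F(16t)/8\le\Phi(16t)$, so \eqref{max} follows.

Convergence now comes from the usual approximation argument. For
$f\in L^\Phi\subset L^1$ put
$\omega f=\limsup_{n\to\infty,\,n\in E}|R_nf-\int_\ZT f|$. If $g$ is
bounded and $\omega g=0$ a.e., then
$\omega f\le\zR_E(f-g)+\|f-g\|_1$ a.e. Hence, by \eqref{maxF},
\begin{equation}\label{osc}
|\{\omega f>2\varepsilon\}|
\le2\int_\ZT F\Big(\frac{9|f-g|}{\varepsilon}\Big)
\qquad\text{whenever }\|f-g\|_1\le\varepsilon .
\end{equation}
If $f$ is bounded, let $g$ run through a uniformly bounded sequence of
continuous functions converging to $f$ a.e. The right side of
\eqref{osc} tends to zero for each $\varepsilon>0$, so $\omega f=0$
a.e. For general $f\in L^\Phi$ we may therefore take
$g=f\,\ZI_{\{|f|\le T\}}$ and let $T\to\infty$. The integrand is
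dominated by $8\Phi(9|f|/\varepsilon)$, which is integrable because
$\Phi(Kx)/\Phi(x)\to K$ as $x\to\infty$ for each $K>0$. Again the right
side tends to zero, and \eqref{conv} is proved.
\end{proof}

We turn to the divergence theorems. For $D\subset\ZN$ and $X\ge1$ let
\[
\Gamma_D(X)=\bigcup_{n\in D,\ n\le X}G_n,\qquad
\Lambda_D(X)=\#\Gamma_D(X).
\]
The random choice in the next lemma is a discrete form of the random
translations of Calder\'on and Stein (see \cite{Ste}).

\begin{lemma}\label{L3}
Let $D\subset\ZN$ be infinite and let $\phi:[0,\infty)\to[0,\infty)$ be
increasing. Suppose that
\begin{equation}\label{hyp}
\liminf_{X\to\infty}\frac{\phi(mX)}{\Lambda_D(X)}=0
\qquad\text{for every }m\in\ZN .
\end{equation}
Then there is a function $f:\ZT\to[0,\infty)$ in $L^\phi$ such that
$\zR_Df(x)=\infty$ for every $x\in\ZT$.
\end{lemma}

\begin{proof}
Fix $m$. Since $\Lambda_D(X)\to\infty$, condition \eqref{hyp} provides
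$X_m$ such that $\theta=m/\Lambda_D(X_m)$ satisfies
$\theta(1+\phi(mX_m))\le e^{-m}$. Take $l$ with
$\Gamma_D(X_m)\subset G_l$, and select each of the $l$ arcs
$[i/l,(i+1)/l)$ independently with probability $\theta$. Let $C_m$ be
the union of the selected arcs, and let $Z_m$ be the set of $x$ for
which $x+\Gamma_D(X_m)$ misses $C_m$. The expected measure of $C_m$ is
$\theta$. The points of $x+\Gamma_D(X_m)$ lie in different arcs, so the
expected measure of $Z_m$ is $(1-\theta)^{\Lambda_D(X_m)}\le e^{-m}$.
We can thus fix a selection with
\begin{equation}\label{small}
\big(1+\phi(mX_m)\big)|C_m|+|Z_m|\le2e^{-m}.
\end{equation}

By the Borel--Cantelli lemma, the set
$N=\limsup_m(C_m\cup Z_m)+\ZQ/\ZZ$ has measure zero. Outside $N$ put
\[
f=\sup_m\,mX_m\ZI_{C_m}.
\]
Only finitely many terms are nonzero at each such point, and
\eqref{small} gives
\[
\int_{\ZT\setminus N}\phi(f)\le\phi(0)+\sum_m\phi(mX_m)|C_m|<\infty .
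\]
If $x\notin N$, then for every large $m$ there are $n\in D$, $n\le X_m$,
and an integer $i$ with $x+i/n\in C_m\setminus N$. For this $n$ we have
$R_nf(x)\ge mX_m/n\ge m$.

It remains to define $f$ on the null set $N$, which is a union of
cosets of $\ZQ/\ZZ$. Choose a point $x_0$ in each of them, and put
$f(x_0+s)=b^2$ if $s\in\ZQ/\ZZ$ has order $b$. The order of $s+1/n$ is
at least $n/b$, so $R_nf(x_0+s)\ge n/b^2\to\infty$.
\end{proof}

Below, $c$ and $C$ are positive constants independent of $k$ and $X$.

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $k\ge2$ and $X=P_{2k}/p_k$. The numbers $P_{2k}/p_j$ with
$k<j\le2k$ belong to $E$ and do not exceed $X$. Thus $i/P_{2k}$ lies in
$\Gamma_E(X)$ whenever one of these $p_j$ divides $i$. Using
Chebyshev's estimates $c\,k\ln k\le p_k\le C\,k\ln k$, we get
\[
\Lambda_E(X)\ge
P_{2k}\bigg(1-\prod_{j=k+1}^{2k}\Big(1-\frac1{p_j}\Big)\bigg)
\ge P_{2k}\big(1-e^{-k/p_{2k}}\big)
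\ge\frac{kXp_k}{2p_{2k}}\ge c\,kX .
\]
Also $X$ is a product of $2k-1$ primes not exceeding $p_{2k}$, so
$k\le\ln X\le Ck\ln k$. Hence $\Lambda_E(X)\ge cX\ln X/\ln\ln X$ for
these $X$. This implies \eqref{hyp}, and Lemma~\ref{L3} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
For large $X$ there are at least $c\ln^{d-1}X$ choices of
$k_2,\dots,k_d\ge1$ with all $q_i^{k_i}\le X^{1/d}$. For each of them
there is $k_1\ge1$ such that $n=q_1^{k_1}\cdots q_d^{k_d}$ lies in
$(X/q_1,X]$. The group $G_n$ contains
$n\prod_i(1-1/q_i)\ge2^{-d}X/q_1$ points of order exactly $n$, and
different $n$ give different points. Therefore
$\Lambda_D(X)\ge cX\ln^{d-1}X$, and Lemma~\ref{L3} applies again.
\end{proof}

\end{document}
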